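\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{{\mathbb R}}
\newcommand{\As}{{\mathcal A}}
\newcommand{\Ps}{{\mathcal P}}
\newcommand{\Ys}{{\mathcal Y}}
\newcommand{\ep}{\varepsilon}

\title[Counting arbitrage points by scaling]{Counting arbitrage points in
fractional binary markets: a short proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sottinen's fractional binary markets are discrete versions of the
Black-Scholes model driven by a fractional Brownian motion with Hurst
parameter $H>1/2$. Cordero, Klein and Perez-Ostafe proved that the proportion
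of nodes at which these markets allow an arbitrage has a positive limit, and
expressed the limit through a random series. We give a short, self-contained
proof of their theorem. It rests on one scaling estimate, and needs neither a
decomposition of the random walk nor Fourier analysis. The same estimate shows
that the proportion of arbitrage paths tends to one for every $H\in(1/2,1)$,
which those authors obtained for $H$ above a threshold.
\end{abstract}

\maketitle

\section{Introduction}

In a binary market, the possible histories of the stock form a binary tree,
and arbitrage can be detected one node at a time. By Dzhaparidze \cite{Dzh},
the market is free of arbitrage exactly when, at every node, the return of the
bond lies strictly between the two possible returns of the stock. A node where
this fails is an \emph{arbitrage point}, and a path through such a node is an
\emph{arbitrage path}.

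Sottinen \cite{Sotti} approximated the fractional Black-Scholes model with
Hurst parameter $H\in(1/2,1)$ by binary markets, and found that they have
arbitrage points once the number of periods is large. Cordero, Klein and
Perez-Ostafe \cite{CKP} counted these points. Their main theorem says that the
proportion of arbitrage points converges to a strictly positive tail
probability of an explicit series $\Ys_H$ with random signs.

The proof in \cite{CKP} has two parts. The first shows that a rescaled random
walk converges in law to $\Ys_H$. The coefficients of the walk are bounded by
means of an auxiliary function, the minimum of this function is located, and
the walk is cut there into two pieces, each with its own limit argument. (In
the later work \cite{CP}, the coefficients are again estimated on two separate
ranges, and the convergence is quoted from \cite{CKP}.) The second part shows
that the characteristic function of $\Ys_H$ has superexponential decay. This
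yields a density and, through an uncertainty principle, the positivity of the
limit. We are not aware of another proof of the theorem.

Our purpose is to replace each part by a direct argument. For the first, we
write the coefficients of the walk and those of $\Ys_H$ as integrals, over the
same unit squares, of two kernels which are homogeneous of the same degree. It
then suffices to check that the difference of the kernels is square integrable
at time $1$, and this comes down to the inequality $s^{H-1/2}\geq s$ on
$(0,1)$. For the second, we only need to know that $\Ys_H$ has no atoms and is
unbounded. Both facts are seen by isolating finitely many signs. The Fourier
method of \cite{CKP} gives more information on $\Ys_H$, namely a bounded
density, but the theorem does not require it.

Several ingredients have earlier sources. From \cite{CKP} we keep the
rescaling, the reversal of the order of the signs and, for arbitrage paths,
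the idea of applying Kolmogorov's zero-one law. Our two kernels are the time
derivatives of the Molchan-Golosov and the Mandelbrot-Van Ness kernels of
fractional Brownian motion. Jost \cite[Theorem 3.1]{Jost} showed, in a more
general setting and with hypergeometric functions, that the first
representation approaches the second under time shifts; see \cite{TM} for
L\'evy noise. Proposition \ref{key} below is a discrete counterpart of her
estimate, with the same rate, and we prove it from scratch. The properties of
random series that we use are classical (see \cite{Levy,JW}), and we include
their proofs as well.

Section \ref{Sec2} describes the model, and Section \ref{Sec3} states the
theorem of \cite{CKP} (Theorem \ref{points}) and our result on arbitrage paths
(Theorem \ref{paths}). The scaling estimate is established in Section
\ref{Sec4}, and the proof of Theorem \ref{points} is completed in Section
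\ref{Sec5}. Section \ref{Sec6}, on which that proof does not depend, deals
with Theorem \ref{paths}.

\section{The fractional binary model}\label{Sec2}

We use the model of \cite{Sotti} with the conventions of \cite{CKP}. Fix
$H\in(1/2,1)$, a volatility $\sigma>0$ and a continuous drift
$a:[0,1]\to\Rb$, and put
\[
 \alpha:=H-\tfrac12\in\left(0,\tfrac12\right),\qquad
 c_H:=\sqrt{\frac{2H\,\Gamma(\frac32-H)}{\Gamma(H+\frac12)\,\Gamma(2-2H)}}.
\]
The Molchan-Golosov kernel is
\[
 k_H(t,s):=c_H\,\alpha\int_s^t\Big(\frac us\Big)^{\alpha}(u-s)^{\alpha-1}\,du,
 \qquad 0<s<t,
\]
with $k_H(t,s):=0$ when $s\geq t$. For $1\leq i\leq n\leq N$, let
\begin{equation}\label{defJ}
 J_n^{(N,H)}(i):=\sigma\sqrt N\int_{(i-1)/N}^{i/N}
 \left(k_H\Big(\frac nN,s\Big)-k_H\Big(\frac{n-1}N,s\Big)\right)ds,
\end{equation}
and write $g_n^{(N,H)}:=J_n^{(N,H)}(n)>0$ for the diagonal coefficient.

Let $(\xi_i)_{i\geq1}$ be independent and uniformly distributed on $\{-1,1\}$.
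In the market with $N$ periods, the bond is constant and the stock follows
\[
 S_n=\Big(1+a_n^{(N)}+\sum_{i=1}^{n-1}J_n^{(N,H)}(i)\,\xi_i
 +g_n^{(N,H)}\,\xi_n\Big)S_{n-1},\qquad 1\leq n\leq N,
\]
where $S_0>0$ and $a_n^{(N)}:=a(n/N)/N$.

\section{Arbitrage points, arbitrage paths and main results}\label{Sec3}

A node at level $n$ is a history $x\in\{-1,1\}^{n-1}$, the root being the
empty history. It is an arbitrage point if $0$ is not strictly between the two
returns that can follow it. Thus the arbitrage points at level $n$ form the
set
\begin{equation}\label{defA}
 \As_n^{(N,H)}:=\Big\{x\in\{-1,1\}^{n-1}:\
 \Big|a_n^{(N)}+\sum_{i=1}^{n-1}J_n^{(N,H)}(i)\,x_i\Big|\geq g_n^{(N,H)}\Big\}.
\end{equation}
Let $\As^{(N,H)}$ be the disjoint union of these sets over $1\leq n\leq N$; it
is a subset of a tree with $2^N-1$ nodes. The set $\As_\Ps^{(N,H)}$ of
arbitrage paths consists of those $x\in\{-1,1\}^{N-1}$ for which
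$(x_1,\dots,x_{n-1})\in\As_n^{(N,H)}$ for some $n\leq N$.

To describe the limit, set $g_H:=\sigma c_H/(H+\frac12)$ and
\begin{equation}\label{defb}
 b_k:=g_H\left((k+1)^{\alpha+1}-2k^{\alpha+1}+(k-1)^{\alpha+1}\right),
 \qquad k\geq1.
\end{equation}
In the notation of \cite{CKP}, $b_k=2g_H\rho_h(k)$ with $h=\frac H2+\frac14$.
Strict convexity gives $b_k>0$, and Taylor's formula gives
$b_k\sim g_H\,\alpha(\alpha+1)\,k^{\alpha-1}$. Hence
\begin{equation}\label{sums}
 \sum_{k\geq1}b_k=\infty\qquad\text{and}\qquad\sum_{k\geq1}b_k^2<\infty.
\end{equation}
By the second property, the series
\[
 \Ys_H:=\sum_{k\geq1}b_k\,\xi_k
\]
converges in $L^2$ and almost surely. We can now state the main theorem of
\cite{CKP}.

\begin{theorem}[Cordero, Klein and Perez-Ostafe]\label{points}
Whenever $(N_n)$ is a sequence of integers with $N_n\geq n$,
\[
 \lim_{n\to\infty}\frac{|\As_n^{(N_n,H)}|}{2^{n-1}}=P(|\Ys_H|>g_H)>0.
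\]
Moreover,
\[
 \lim_{N\to\infty}\frac{|\As^{(N,H)}|}{2^N-1}=P(|\Ys_H|>g_H).
\]
\end{theorem}

The second result involves the rescaled walk. We shall see in \eqref{scal}
that the numbers $j_n^H(i):=N^HJ_n^{(N,H)}(i)$ do not depend on $N$. Put
\[
 \Ys_n^H:=\sum_{i=1}^{n-1}j_n^H(i)\,\xi_i\qquad\text{and}\qquad
 g_n^H:=j_n^H(n).
\]
Multiplying the inequality in \eqref{defA} by $N^H$, we get
\begin{equation}\label{crit}
 (\xi_1,\dots,\xi_{n-1})\in\As_n^{(N,H)}\quad\Longleftrightarrow\quad
 \big|\Ys_n^H+N^{H-1}a(n/N)\big|\geq g_n^H.
\end{equation}

\begin{theorem}\label{paths}
Let $H\in(1/2,1)$. Almost surely, every real number is a limit point of
$(\Ys_n^H)_{n\geq1}$, and each of the inequalities $|\Ys_n^H|>g_n^H$ and
$|\Ys_n^H|<g_n^H$ holds for infinitely many $n$. Moreover,
\[
 \lim_{N\to\infty}\frac{|\As_\Ps^{(N,H)}|}{2^{N-1}}=1.
\]
\end{theorem}

\begin{remark}
The corresponding theorem in \cite{CKP} involves a threshold
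$H_c\in(1/2,1)$. For $H>H_c$, it gives $|\Ys_n^H|>g_n^H$ infinitely often
almost surely, together with the last limit. For $H<H_c$, it gives
$|\Ys_n^H|\leq g_n^H$ infinitely often almost surely. Theorem \ref{paths}
removes both restrictions on $H$.
\end{remark}

\section{A scaling estimate and the convergence of the rescaled walk}
\label{Sec4}

Let $\kappa:=\sigma c_H\alpha$. For $u>0$ and $s\in\Rb$, define
\[
 K(u,s):=\kappa\,\Big(\frac us\Big)^{\alpha}(u-s)^{\alpha-1}
 \ \text{ if } 0<s<u,\qquad
 L(u,s):=\kappa\,(u-s)^{\alpha-1}\ \text{ if } s<u,
\]
and let both kernels vanish elsewhere. They are homogeneous of degree
$\alpha-1$. For integers $n\geq1$ and $i\leq n$, denote by $Q_{n,i}$ the unit
square $\{n-1<u<n,\ i-1<s<i\}$.

Since $\sigma k_H(t,s)=\int_0^tK(u,s)\,du$, definition \eqref{defJ} and
homogeneity give
\begin{equation}\label{scal}
 j_n^H(i)=N^{\alpha+1}\iint_{\frac1NQ_{n,i}}K=\iint_{Q_{n,i}}K,
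 \qquad 1\leq i\leq n\leq N.
\end{equation}
For $i\leq0$ the last integral is zero, and we set $j_n^H(i):=0$ accordingly.
Next, integrating $t\mapsto\kappa\,t^{\alpha-1}1_{\{t>0\}}$ twice yields
$t\mapsto g_H\max(t,0)^{\alpha+1}$. The integral of $L$ over $Q_{n,n-k}$ is
the second difference of this function at $k$. So, with $b_0:=g_H$,
\begin{equation}\label{intL}
 b_k=\iint_{Q_{n,n-k}}L,\qquad k\geq0.
\end{equation}

\begin{proposition}\label{key}
For every $n\geq2$,
\begin{equation}\label{est}
 \sum_{k\geq0}\big(j_n^H(n-k)-b_k\big)^2\leq
 \frac{\kappa^2}{1-H}\,(n-1)^{2H-2}.
\end{equation}
Consequently, $g_n^H\to g_H$, and $\Ys_n^H$ converges in law to $\Ys_H$.
\end{proposition}

\begin{proof}
Let $D:=K-L$. For $0<s<1$ we have $1-s^\alpha\leq1-s$, and so
\[
 0\leq D(1,s)=\kappa\,s^{-\alpha}(1-s^{\alpha})(1-s)^{\alpha-1}
 \leq\kappa\,s^{-\alpha}.
\]
Also, $D(1,s)=-\kappa(1-s)^{\alpha-1}$ for $s\leq0$, and $D(1,s)=0$ for
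$s\geq1$. Therefore
\[
 \int_\Rb D(1,s)^2\,ds\leq\kappa^2\int_0^1s^{-2\alpha}\,ds
 +\kappa^2\int_{-\infty}^0(1-s)^{2\alpha-2}\,ds=\frac{\kappa^2}{1-H}.
\]
We now use \eqref{scal} and \eqref{intL}, then the Cauchy-Schwarz inequality
on each square, and finally the identity $D(u,s)=u^{\alpha-1}D(1,s/u)$. The
left-hand side of \eqref{est} equals
\[
 \sum_{k\geq0}\Big(\iint_{Q_{n,n-k}}D\Big)^2
 \leq\int_{n-1}^n\int_\Rb D(u,s)^2\,ds\,du
 =\int_{n-1}^nu^{2\alpha-1}\,du\int_\Rb D(1,s)^2\,ds.
\]
As $2\alpha-1=2H-2<0$, this proves \eqref{est}, and the bound tends to $0$.

The term $k=0$ of the sum in \eqref{est} is $(g_n^H-g_H)^2$. The other terms
add up to $E[(\Upsilon_n-\Ys_H)^2]$, where
$\Upsilon_n:=\sum_{k=1}^{n-1}j_n^H(n-k)\,\xi_k$. Reversing the order of
$\xi_1,\dots,\xi_{n-1}$ shows that $\Upsilon_n$ has the law of $\Ys_n^H$, and
both convergence statements follow.
\end{proof}

\section{\texorpdfstring{On the law of $\Ys_H$ and the proof of
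Theorem~\ref{points}}{On the limit law and the proof of Theorem 3.1}}
\label{Sec5}

Two facts about the limit remain to be checked. The first is a special case of
a theorem of L\'evy \cite{Levy}. The second uses a long run of upward moves,
as does Sottinen's construction of an arbitrage \cite{Sotti}.

\begin{lemma}\label{law}
The law of $\Ys_H$ has no atoms, and $P(\Ys_H>g_H)>0$.
\end{lemma}

\begin{proof}
Let $m\geq1$. Since $0<b_k\to0$, there are indices $1\leq k_1<\dots<k_m$ with
$b_{k_{l+1}}\leq b_{k_l}/2$ for $l<m$. Each $b_{k_l}$ exceeds the sum of the
later ones, so $V:=\sum_{l=1}^mb_{k_l}\xi_{k_l}$ takes $2^m$ distinct values,
each with probability $2^{-m}$. As $V$ is independent of $\Ys_H-V$, it follows
that $P(\Ys_H=y)\leq2^{-m}$ for every $y\in\Rb$. Letting $m\to\infty$ gives
the first assertion.

For the second, use \eqref{sums} to choose $m$ with $b_1+\dots+b_m>g_H$. The
remainder $\sum_{k>m}b_k\xi_k$ is symmetric and independent of
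$\xi_1,\dots,\xi_m$. Hence
\[
 P(\Ys_H>g_H)\geq P(\xi_1=\dots=\xi_m=1)\,
 P\Big(\sum_{k>m}b_k\xi_k\geq0\Big)\geq2^{-m-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
All nodes of a given level are equally likely, so \eqref{crit} gives
\[
 p(n,N):=\frac{|\As_n^{(N,H)}|}{2^{n-1}}
 =P\Big(\big|\Ys_n^H+N^{H-1}a(n/N)\big|-g_n^H\geq0\Big).
\]
Take $N=N_n\geq n$. The drift term is at most $n^{H-1}\|a\|_\infty$ in
absolute value, and so it tends to $0$. By Proposition \ref{key} and Slutsky's
theorem, the random variable inside the probability converges in law to
$|\Ys_H|-g_H$. By Lemma \ref{law}, this limit has no atom at $0$, and
\[
 p(n,N_n)\longrightarrow p:=P(|\Ys_H|>g_H)>0.
\]

For the whole tree, we count the levels backwards from the last one:
\[
 \frac{|\As^{(N,H)}|}{2^N}=\sum_{m=0}^{N-1}2^{-m-1}\,p(N-m,N).
\]
For fixed $m$, the first part with $N_n=n+m$ shows that $p(N-m,N)\to p$ as
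$N\to\infty$. Since $0\leq p(N-m,N)\leq1$, the sum tends to $p$ by dominated
convergence. Replacing $2^N$ by $2^N-1$ does not affect the limit.
\end{proof}

\section{\texorpdfstring{Proof of Theorem~\ref{paths}}{Proof of Theorem 3.2}}
\label{Sec6}

Before applying the zero-one law, we check that the law of $\Ys_H$ has full
support. The signs are chosen as in Riemann's rearrangement theorem.

\begin{lemma}\label{supp}
For all $y\in\Rb$ and $\ep>0$, we have $P(|\Ys_H-y|<\ep)>0$.
\end{lemma}

\begin{proof}
Let $s_0:=0$ and $s_k:=s_{k-1}+b_kx_k$, where $x_k:=1$ if $s_{k-1}\leq y$ and
$x_k:=-1$ otherwise. Because $\sum b_k=\infty$, the sequence $(s_k)$ crosses
$y$ infinitely often. From the first crossing on, $|s_k-y|$ is at most the
length of the latest step that crossed $y$. As $b_k\to0$, we get $s_k\to y$.

Choose $m$ with $|s_m-y|<\ep/2$ and $\sum_{k>m}b_k^2<\ep^2/4$. By Chebyshev's
inequality, the event $\{|\sum_{k>m}b_k\xi_k|<\ep/2\}$ has positive
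probability. It is independent of $\{\xi_1=x_1,\dots,\xi_m=x_m\}$, and
$|\Ys_H-y|<\ep$ when both events occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
For $y\in\Rb$, put $\Lambda_y:=\liminf_{n}|\Ys_n^H-y|$. If $i$ is fixed and
$n\to\infty$, then $j_n^H(i)-b_{n-i}\to0$ by \eqref{est}, and therefore
$j_n^H(i)\to0$. Thus, for any $m$, deleting the terms with $i\leq m$ from the
sums $\Ys_n^H$ leaves $\Lambda_y$ unchanged. This shows that $\Lambda_y$ is
measurable with respect to the tail $\sigma$-field of $(\xi_i)_{i\geq1}$. For
$\ep>0$, Fatou's lemma, Proposition \ref{key} and Lemma \ref{supp} yield
\[
 P(\Lambda_y\leq\ep)\geq\limsup_{n\to\infty}P(|\Ys_n^H-y|<\ep)
 \geq P(|\Ys_H-y|<\ep)>0.
\]
By Kolmogorov's zero-one law, $P(\Lambda_y\leq\ep)=1$. Hence, almost surely,
$\Lambda_y=0$ for all rational $y$. The set of limit points of $(\Ys_n^H)$ is
closed, so it is almost surely all of $\Rb$. Since $g_n^H\to g_H>0$, the limit
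points $2g_H$ and $0$ show that each of the two inequalities holds infinitely
often.

In particular, for almost every outcome there is an $n$ with
$|\Ys_n^H|>g_n^H$. Keep this $n$ fixed and let $N\to\infty$. The drift term in
\eqref{crit} tends to $0$, so $(\xi_1,\dots,\xi_{N-1})$ is an arbitrage path
for all large $N$. By dominated convergence,
\[
 \frac{|\As_\Ps^{(N,H)}|}{2^{N-1}}
 =P\big((\xi_1,\dots,\xi_{N-1})\in\As_\Ps^{(N,H)}\big)\longrightarrow1.
 \qedhere
\]
\end{proof}

\end{document}
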